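# A sharp expansion threshold for Dirac-wave maps with curvature term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Branding and Kröncke proved small-data global existence for Dirac-wave maps with curvature term on $n$-dimensional spacetimes whose scale factor satisfies $\int^\infty s^{-1}dt<\infty$. We replace this by $\int^\infty s^{1-n}dt<\infty$, under a non-oscillation condition on $s$ that is needed only in the new range. In four dimensions this lowers the required expansion rate from $t^\gamma$ with $\gamma>1$ to $\gamma>1/3$. On compact slices the new condition is also necessary for the stability of constant maps.

## 1. Introduction

### 1.1 Setting

Let $n\ge2$, let $\Sigma$ be a connected $(n-1)$-manifold without boundary, and let $M=[0,\infty)\times\Sigma$ be spin, with smooth metric
$$\tilde h=N^2\big(-dt^2+s(t)^2g_t\big).$$
Here $N>0$, and $s>0$ is nondecreasing. Let $(P,G)$ be a Riemannian manifold of positive dimension, with curvature $R$. For $\phi:M\to P$ and $\tilde\psi\in\Gamma(SM\otimes\phi^*TP)$ we consider
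$$
\begin{aligned}
-\operatorname{tr}_{\tilde h}\tilde\nabla d\phi&=c_1\tilde h^{\alpha\beta}R(\tilde\psi,i\partial_\alpha\cdot\tilde\psi)\partial_\beta\phi+c_2\langle(\nabla R)^\sharp(\tilde\psi,\tilde\psi)\tilde\psi,\tilde\psi\rangle,\\
i\tilde{\mathsf D}\tilde\psi&=c_3R(\tilde\psi,\tilde\psi)\tilde\psi,
\end{aligned}\tag{1}
$$
where $\tilde{\mathsf D}$ is the twisted Dirac operator and $c_1,c_2,c_3\in\mathbb R$. Dirac-wave maps with curvature term correspond to $(c_1,c_2,c_3)=(\frac12,-\frac1{12},\frac13)$. Wave maps correspond to $\tilde\psi=0$, and for them no spin structure is needed.

We follow the conventions of [BK]. Clifford multiplication satisfies $Y\cdot Y=-\tilde h(Y,Y)$ and is symmetric for the invariant product $\langle\cdot,\cdot\rangle$, which we take antilinear in the first slot. If $e_0$ is the future unit normal, then $\langle\cdot,\cdot\rangle_+=\langle\cdot,e_0\cdot\,\cdot\rangle$ is positive definite. The contractions are
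$$R(\psi,iY\cdot\psi)=\langle\psi^K,iY\cdot\psi^L\rangle R(\partial_K,\partial_L),\qquad (R(\psi,\psi)\psi)^I=R^I{}_{JKL}\langle\psi^J,\psi^L\rangle\psi^K.$$
Of the $c_2$-term we use only that it is linear in $\nabla R$ and quartic in the spinor.

Our standing assumption on the background is:

**(G)** $(\Sigma,g_0)$ has positive injectivity radius. Its curvature and $\log N(0,\cdot)$ are bounded with all derivatives. For every $j$, the function $\|\partial_tg\|_{C^j(g_t)}+\|\partial_t\log N\|_{C^j(g_t)}$ is locally bounded and integrable on $[0,\infty)$.

As in [BK], put $\psi=(Ns)^{(n-1)/2}\tilde\psi$. Fix $p\in P$ and write all fields in normal coordinates at $p$. Then $\|\cdot\|_j$ denotes the $H^j(\Sigma,g_t)$ norm of the components, and $\|\phi\|_\infty=\sup_\Sigma\operatorname{dist}(\phi,p)$.

### 1.2 Previous results

Choquet-Bruhat [CB1] proved small-data global existence of wave maps on Robertson–Walker spacetimes of dimension three or four with $\int^\infty s^{-1}dt<\infty$. Branding and Kröncke [BK] extended this to system (1), to all dimensions and to variable $N$ and $g_t$, under the same integrability condition. To my knowledge this remains the best result for (1) on expanding spacetimes. The condition says that conformal time is finite. It is also assumed for the semilinear systems of Costa, Franzen and Oliver [CFO].

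Slower expansion has been treated for other equations.

- Galstian and Yagdjian [GY] proved global existence for cubic Dirac equations, without a map, for $\Sigma=\mathbb R^3$ and $s=t^\gamma$, $\gamma>1/3$.
- Costa, Oliver and Rossetti [COR] treated the scalar equation $\Box u=(\partial_tu)^2$ for $0<\gamma\le1$. They use dispersion on $\mathbb R^3$, which is absent on compact slices.
- Wave maps into the hyperbolic plane arising from symmetry reductions of the Einstein equations are treated in [CB2, R].

### 1.3 New results

The relevant condition is integrability of the reciprocal volume:
$$\int_0^\infty s(t)^{1-n}\,dt<\infty.\tag{V}$$

**Theorem 1.** *Assume (G), (V), and one of the following:*

- **(S1)** $\int_0^\infty s^{-1}dt<\infty$.
- **(S2)** *For large $t$, $\dot s>0$ and the deceleration parameter $q=-s\ddot s/\dot s^2$ has finite total variation.*
- **(S3)** *$\Sigma$ is compact and $\dot s$ has finite total variation (for example, $s$ is eventually concave).*

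*Let $r>(n-1)/2$ be an integer. There are $\varepsilon_0,C>0$ such that all data $(\phi,\partial_t\phi,\psi)|_{t=0}=(\phi_0,\phi_1,\psi_0)$ with*
$$\varepsilon:=\|\phi_0\|_{r+1}+\|\phi_1\|_r+\|\psi_0\|_r\le\varepsilon_0$$
*have a unique solution of (1) on $[0,\infty)$ with $\phi\in C^0H^{r+1}\cap C^1H^r$ and $\psi\in C^0H^r\cap C^1H^{r-1}$. It satisfies*
$$\|\phi\|_\infty+\|s\partial_t\phi\|_r+\|d_\Sigma\phi\|_r+\|\psi\|_r\le C\varepsilon\qquad\text{for all }t\ge0.\tag{2}$$
*If (S3) holds and $\dot s\to0$, then*
$$\|s\partial_t\phi\|_r+\|d_\Sigma\phi\|_r\le C\varepsilon s^{1-n/2},\tag{3}$$
*and $\phi(t,\cdot)$ converges uniformly to a constant map.*

**Theorem 2.** *Suppose that (V) fails.*

1. *Let $\Sigma$ be compact and assume (G). For every $P$ and $p$ there is $\rho>0$ such that wave maps with arbitrarily small smooth data reach distance $\rho$ from $p$. In particular, (2) fails.*
2. *Let $n\ge4$, $c_3\ne0$, $P=S^2$ and $N=1$. Let $(\Sigma,g_t)$ be the flat torus $(\mathbb R/2\pi\mathbb Z)^{n-1}$ with the trivial spin structure. There are smooth solutions $(\phi_\nu,\psi_\nu)$ on intervals $[0,t_\nu]$ such that $\phi_\nu\equiv p$, $\psi_\nu(0)\to0$ in $C^\infty$, and $\|\psi_\nu(t_\nu)\|_{H^\sigma}\to\infty$ for every $\sigma>0$.*

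Thus, on compact slices satisfying (G) and one of (S1)–(S3), **constant maps are stable if and only if (V) holds.**

*Comparison with [BK].* Their hypotheses imply (S1), and hence (V). They also imply (G). Indeed, their bounds on the lapse and the second fundamental form make the integrand in (G) $O(1/s)$. Their curvature and Sobolev bounds give a positive injectivity radius [H, CGT]. So Theorem 1 contains both existence theorems of [BK], at the same regularity, with $\|\phi_0\|_{H^{r+1}}$ measured from a constant map. Even under (S1), it removes their decay assumption on the second fundamental form, their bounds on the spacetime curvature, and all assumptions on $P$.

*The new range.* Condition (S2) holds for $s=(1+t)^\gamma$, so Theorem 1 applies for all $\gamma>1/(n-1)$, on compact and noncompact slices. For $n=4$ this includes the radiation ($\gamma=1/2$), dust ($\gamma=2/3$) and Milne ($\gamma=1$) universes. None of these is covered by [BK]. For $n=4$, compact slices and $s=(1+t)^{1/3}\log^\beta(2+t)$ with $\beta\ge0$, stability holds exactly when $\beta>1/3$.

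The sharpness proved here concerns stability. I do not claim finite-time blow-up when (V) fails.

*Method.* In the new range conformal time is infinite, so bounded error coefficients no longer suffice. We commute with Dirac-type operators, which removes the errors caused by the spatial curvature and the gradient of the lapse. Decay comes from a corrected energy, an idea used in [CBM, CB2, R]. On compact slices the correction is based at the moving centre of mass of $\phi$, whose drift we control by an almost conserved momentum.

## 2. The equations in conformal time

Put
$$\tau=\int_0^t s^{-1}\in[0,T),\qquad h=(Ns)^{-2}\tilde h=-d\tau^2+g.$$
A prime denotes $\partial_\tau$. Define
$$w=s^{n-2},\quad b=w'/w=(n-2)\dot s\ge0,\quad \varrho=N^{n-2},\quad W=w\varrho,\quad k=\tfrac12g^{-1}g'.$$
Let $d\mu=\varrho\,dV_g$, so that $(d\mu)'=\chi\,d\mu$ with $\chi=\operatorname{tr}k+(\log\varrho)'$. Set $\kappa=\|k\|_{C^{r+1}}+\|(\log N)'\|_{C^{r+1}}$. Then
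$$\int_0^T\kappa\,d\tau<\infty,\qquad \int_0^Tw^{-1}d\tau=\int_0^\infty s^{1-n}dt.\tag{4}$$

By (G), Gronwall's inequality and induction on $j$, the quantities $g$, $g^{-1}$ and $\log N$ are bounded in each $C^j(g_0)$, uniformly in time. The Sobolev and elliptic constants of the slices are therefore uniform. Implicit constants below do not depend on time or on the solution.

We have $\operatorname{tr}_{\tilde h}\tilde\nabla d\phi=(Ns)^{-n}\nabla^h_\alpha(W\partial^\alpha\phi)$ and $\tilde{\mathsf D}\tilde\psi=(Ns)^{-(n+1)/2}\mathsf D\psi$. Hence, as in [BK], system (1) becomes
$$-\nabla^h_\alpha(W\partial^\alpha\phi)=J^\alpha\partial_\alpha\phi+W^{-1}S,\qquad i\mathsf D\psi=c_3W^{-1}R(\psi,\psi)\psi,\tag{5}$$
where $J^\alpha=c_1h^{\alpha\beta}R(\psi,i\partial_\beta\cdot\psi)$ and $S=c_2\langle(\nabla R)^\sharp(\psi,\psi)\psi,\psi\rangle$.

**Local theory.** In the chart at $p$, (5) consists of linear wave and Dirac equations whose sources are smooth functions of $(\phi,\partial\phi,\psi)$ vanishing at zero. We use the standard local theory for such systems, which follows from linear energy estimates, Moser's inequalities and Picard iteration (see [T, Ch. 16]). It gives the following.

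- Data in $H^{r+1}\times H^r\times H^r$ have a unique maximal solution, depending continuously on the data on compact subintervals.
- The solution continues as long as this norm is bounded and $\phi$ stays in a compact subset of the chart.
- Higher regularity persists, and the propagation speed is finite.

On bounded $t$-intervals, (2) also bounds $\|\phi\|_0$. By density, it therefore suffices to prove uniform a priori estimates for smooth solutions that equal $(p,0)$ outside a spatially compact set. We consider only such solutions until Section 6.

**First-order form.** Let $E=\phi^*TP$, $v=\partial_\tau\phi$ and $a=d_\Sigma\phi$. Let $\nabla$ be the connection on $TM$ that makes $e_0=\partial_\tau$ parallel and equals the projection of $\nabla^h$ on $T\Sigma$. It induces connections on $\Lambda T^*\Sigma\otimes E$ and $SM\otimes E$. These preserve Clifford multiplication and the positive definite products. The difference $\nabla^h-\nabla$ is linear in $k$.

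For an orthonormal frame $(e_l)$ of $T\Sigma$, define
$$
\mathcal D=\sum_l(e_l^\flat\wedge{}-\iota_{e_l})\nabla_{e_l}-\iota_{\operatorname{grad}\log\varrho}\quad\text{on forms},\qquad
\mathcal D=i\sum_le_0\cdot e_l\cdot\nabla_{e_l}\quad\text{on spinors}.
$$
These operators are symmetric in $L^2(d\mu)$ and $L^2(dV_g)$ respectively. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for these $L^2$ products and norms.

The covariant exterior derivative of $a$ vanishes, so $\mathcal Da=-\varrho^{-1}\operatorname{div}(\varrho a)$. Thus (5) gives
$$
\begin{aligned}
\nabla_\tau v+bv+\mathcal Da&=-\chi v+W^{-1}J^\alpha\partial_\alpha\phi+W^{-2}S,\\
\nabla_\tau a-\mathcal Dv&=-a\circ k,\\
\nabla_\tau\psi+i\mathcal D\psi&=k*\psi+ic_3W^{-1}e_0\cdot R(\psi,\psi)\psi,
\end{aligned}\tag{6}
$$
where $k*\psi$ is bilinear with parallel coefficients. Put
$$U=\|v\|_r+\|a\|_r,\qquad \Lambda=\kappa+w^{-1}+\|v\|_r\|a\|_r.$$

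## 3. Two lemmas

In Sections 3 and 4 we assume that $U\le1$, that $\|\psi\|_r\le1$, and that $\phi$ takes values in a fixed, sufficiently small convex ball about $p$.

**Lemma 3.** *For $0\le j\le r$ and every compactly supported $E$-valued form or spinor $u$,*
$$\sum_{l\le j}\|\mathcal D^lu\|\simeq\|u\|_j,\qquad \|[\nabla_\tau,\mathcal D^j]u\|\lesssim\Lambda\|u\|_j.$$

*Proof.* Since $r>(n-1)/2$, for $j\le r$ and smooth $\Phi$ we have
$$\|u_1u\|_j\lesssim\|u_1\|_r\|u\|_j,\qquad \|\Phi(\phi)u\|_j\lesssim\|u\|_j.\tag{7}$$
The first bound is Sobolev multiplication. The second follows by induction from $d(\Phi(\phi))=d\Phi(\phi)a$, and needs no bound on $\|\phi\|_0$.

In coordinates, $\mathcal D$ is the untwisted operator plus multiplication by an expression $\Gamma(\phi)*a$. The untwisted elliptic estimate and (7) give $\|u\|_{j+1}\simeq\|\mathcal Du\|_j+\|u\|_j$ for $j\le r$. The first claim follows by induction.

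Write $\mathcal D=\sum\operatorname{cl}(e_l)\nabla_{e_l}+Z$, where $Z$ is the term of order zero. Choose the frame with $\nabla_\tau e_l=0$, so that $[\partial_\tau,e_l]=-ke_l$. Then
$$[\nabla_\tau,\mathcal D]=\sum_l\operatorname{cl}(e_l)\Big(\hat R(\partial_\tau,e_l)+R(v,a(e_l))-\nabla_{ke_l}\Big)+\nabla_\tau Z,$$
where $\hat R$ is the curvature of the untwisted connection $\nabla$. By the Codazzi equation, $\hat R(\partial_\tau,\cdot)$ is linear in the first spatial derivatives of $k$. Also $\|\nabla_\tau Z\|_{C^r}\lesssim\kappa$. Hence (7) gives $\|[\nabla_\tau,\mathcal D]u\|_l\lesssim\Lambda\|u\|_{l+1}$ for $l<r$. Now use
$$[\nabla_\tau,\mathcal D^j]=\sum_{l<j}\mathcal D^l[\nabla_\tau,\mathcal D]\mathcal D^{j-1-l}.\qquad\square$$

Let $v_j=\mathcal D^jv$ and $a_j=\mathcal D^ja$ for $0\le j\le r$. By (6), (7) and Lemma 3,
$$
\nabla_\tau v_j=-bv_j-\mathcal Da_j+O_{L^2}\big(\Lambda U+w^{-2}\|\psi\|_r\big),\qquad
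\nabla_\tau a_j=\mathcal Dv_j+O_{L^2}(\Lambda U).\tag{8}
$$
In the same way, since $i\mathcal D$ is skew-symmetric,
$$\Psi:=\sum_{j\le r}\|\mathcal D^j\psi\|^2\simeq\|\psi\|_r^2,\qquad \Psi'\lesssim\Lambda\Psi.\tag{9}$$

For a curve $o(\tau)$ in $P$, define the position field
$$X=-\exp_\phi^{-1}o\in\Gamma(E),\qquad\delta=\sup_\Sigma|X|.$$
We use two choices of $o$. The first is $o\equiv p$. The second, for compact $\Sigma$, is the *centre of mass*: the unique point of the small ball with $\int\exp_o^{-1}\phi\,d\mu=0$ [K]. It is smooth in $\tau$ by the implicit function theorem. Let $\bar v$ be the $\mu$-average of the components of $v$ in normal coordinates at $o(\tau)$.

**Lemma 4.** *For both choices of $o$,*
$$(X,\mathcal Da)=\|a\|^2+O(\delta^2U^2),\qquad(\nabla_\tau X,v)\le\|v\|^2+C(\delta^2+\kappa)U^2.\tag{10}$$
*If $o\equiv p$, then $(\nabla_\tau X,X)=(v,X)$. If in addition $\Sigma$ is noncompact, then*
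$$\delta^2\lesssim\|X\|U+U^2.\tag{11}$$
*If $o$ is the centre of mass, then*
$$\delta\lesssim U,\qquad o'=\bar v+O(\delta^2U+\kappa\delta).\tag{12}$$

*Proof.* Fix a time and use normal coordinates centred at the value of $o$ at that time. In these coordinates $G=\mathrm{id}+O(|y|^2)$ and $\Gamma=O(|y|)$. Consequently
$$-\exp_y^{-1}z=y-z+O_3(y,z),$$
where $O_3$ is smooth and vanishes to third order at the origin. Differentiating, with $y=\phi$ and $z=o$, gives
$$
\nabla_{e_l}X=a(e_l)+O(\delta^2|a|),\qquad
\nabla_\tau X=v-o'+O\big(\delta^2(|v|+|o'|)\big).\tag{13}
$$
This proves the first part of (10), and also the second part when $o\equiv p$. In that case $X$ is the gradient of $\frac12\operatorname{dist}(\cdot,p)^2$ at $\phi$. So $G(\nabla_\tau X,X)=\frac12\partial_\tau|X|^2=G(v,X)$.

Now let $o$ be the centre of mass. The coordinate function of $\phi$ has mean zero and $\Sigma$ has bounded diameter, so $\delta\lesssim\sup|a|\lesssim U$. Differentiating the defining equation of $o$ gives
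$$o'=\bar v+O\big(\delta^2(U+|o'|)+\kappa\delta\big).$$
Since $\delta$ is small, (12) follows. Hence
$$(o',v)=\mu(\Sigma)|\bar v|^2+O\big((\delta^2+\kappa)U^2\big),$$
and (13) yields the second part of (10).

For (11), fix $x\in\Sigma$ and a small $\iota>0$, depending only on $g_0$. On a minimizing $g_0$-ray from $x$, let $x_l$ be the point at distance $l\iota$. Let $M_l$ be the average of $|X|^2$ over $B(x_l,\iota)$. The local Poincaré inequality gives
$$|M_l-M_{l+1}|\lesssim\int_{B(x_l,2\iota)}|X||a|.$$
These balls have bounded overlap and $M_l\to0$, so $M_0\lesssim\|X\|\|a\|$. Finally, $|X(x)|^2\lesssim M_0+\sup|a|^2$. $\square$

## 4. The corrected energy

Put $X_0=X$ and $X_j=a_{j-1}$ for $1\le j\le r$. For nonnegative weights $m,c,f$ depending on $\tau$, define
$$\mathcal E=\sum_{j=0}^r\Big(m\big(\|v_j\|^2+\|a_j\|^2\big)+2c(X_j,v_j)+f\|X_j\|^2\Big).$$
The main part of $\mathcal E'$ will be
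$$Q=\sum_{j=0}^r\Big(A_1\|v_j\|^2+A_2\|a_j\|^2+2A_3(X_j,v_j)+f'\|X_j\|^2\Big),$$
where
$$A_1=m'-2bm+2c,\qquad A_2=m'-2c,\qquad A_3=c'-bc+f.$$

### 4.1 Choice of weights

Assume the hypotheses of Theorem 1. Condition (S1) means $T<\infty$. If $T=\infty$, then (V) forces $n\ge3$. Where $b>0$, put $\ell=1/b$, so that
$$\ell'=q/(n-2).$$
Under (S2), $\ell''$ is therefore integrable near infinity and $\ell'$ has a limit $\lambda$. Since $\ell>0$, we have $\lambda\ge0$. If $\lambda>0$, then $b\sim1/(\lambda\tau)$ and $b$ is eventually decreasing. So for compact $\Sigma$ this case falls under (S3).

The following cases thus cover Theorem 1. In Case C, $\theta=\min(1,3\lambda/2)$.

| Case | Condition | $m$ | $c$ | $f$ |
|---|---|---|---|---|
| A | bounded $\tau$-interval | $1$ | $0$ | $1$ |
| B | (S2), $\lambda=0$ | $1+2\ell^2$ | $\ell$ | $1-\ell'$ |
| B′ | (S3), $\lim b>0$ | $1+2\ell^2$ | $\ell$ | $1$ |
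| C | (S2), $\lambda>0$, $\Sigma$ noncompact | $w^\theta$ | $m'/2$ | $bc-c'$ |
| D | (S3), $\lim b=0$ | $w$ | $w'/2$ | $0$ |

In Case D, $o$ is the centre of mass. In all other cases $o\equiv p$. Case A starts at $\tau_0=0$. In the other cases we work on $[\tau_0,\infty)$, where $\tau_0$ is large and independent of the solution. Set
$$\mathcal G=\sum_j\big((b+\ell)\|v_j\|^2+\ell\|a_j\|^2\big)\ \text{ in Cases B and B′},\qquad\mathcal G=0\ \text{ otherwise}.$$

**Lemma 5.** *In each case $1\lesssim m\lesssim w$ and $0\le c,f\lesssim m$. Moreover,*
$$\mathcal E\simeq mU^2+f\|X\|^2,\qquad(c+f)\|X_j\|\lesssim(m\mathcal E)^{1/2},\qquad Q\le\omega\mathcal E-\mathcal G,\tag{14}$$
*where $\omega\ge0$ is integrable and independent of the solution. In Cases C and D, $1/m$ is integrable. In Case C, $c\gtrsim1$.*

*Proof.* Outside Case D we check that $c^2\le\frac45mf$. Together with $f\lesssim m$ and Lemma 3, this gives the first two statements in (14).

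*Case A.* Here $A_1=-2b\le0$, $A_2=f'=0$ and $A_3=1$. A constant $\omega$ works.

*Case B.* Choose $\tau_0$ so that $|\ell'|\le1/4$. Then $f\simeq1$ and $c^2\le\frac23mf$. Since $(\ell^2/w)'=\ell(2\ell'-1)/w\le0$, we have $m\lesssim w$. Furthermore,
$$A_2=(4\ell'-2)\ell\le-\ell,\qquad A_1=A_2-2b,\qquad A_3=0,\qquad f'=-\ell''.$$
Take $\omega=C|\ell''|$.

*Case B′.* Now $\ell\simeq m\simeq1$, $c^2\le\frac12mf$, and $\ell'$ is integrable. We have
$$A_2=-2\ell+O(|\ell'|),\qquad A_1=A_2-2b,\qquad A_3=\ell',\qquad f'=0.$$
Take $\omega=C|\ell'|$.

*Case C.* Using $b'=-b^2\ell'$, we find
$$c=\tfrac\theta2bm,\qquad f=\tfrac\theta2b^2m(1-\theta+\ell'),\qquad\frac{c^2}{mf}\to\frac{\theta}{2(1-\theta+\lambda)}\le\frac34.$$
Also $A_1=2(\theta-1)bm\le0$ and $A_2=A_3=0$. Since $\theta<2\lambda$, for large $\tau$ we have
$$\frac{f'}f=b(\theta-2\ell')+\frac{\ell''}{1-\theta+\ell'}\le C|\ell''|.$$
Take $\omega=C|\ell''|$.

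If $\theta=1$, then $1/m$ is integrable by (4) and (V). Otherwise $m'/m\sim3/(2\tau)$, and $1/m$ is again integrable. As $m$ is increasing, $(\tau-\tau_0)/m\le\int_{\tau_0}^\infty m^{-1}$. Hence $c\simeq m/\tau\gtrsim1$.

*Case D.* By (12), $\|X_j\|\lesssim U$ for all $j$. Since $c/m=b/2\to0$, the first two statements in (14) hold for large $\tau_0$. Here $A_1=A_2=f'=0$ and $A_3=wb'/2$. Take $\omega=C|b'|$. $\square$

### 4.2 The energy inequality

**Proposition 6.** *The total energy $\mathcal H=\mathcal E+\Psi$ satisfies*
$$\mathcal H'+\mathcal G\le C\big(\omega+\kappa+w^{-1}+\|v\|_r\|a\|_r\big)\mathcal H+Cc\,\delta^2U^2.\tag{15}$$

*Proof.* Differentiate $\mathcal E$ and insert (8). The terms $-2m(\mathcal Da_j,v_j)$ and $2m(\mathcal Dv_j,a_j)$ cancel by symmetry. For $j\ge1$ we have
$$(X_j,\mathcal Da_j)=\|a_j\|^2,\qquad\nabla_\tau X_j=v_j+O_{L^2}(\Lambda U).$$
For $j=0$ use (10) and $c\ge0$. For the derivative of $f\|X\|^2$, use $(\nabla_\tau X,X)=(v,X)$ when $o\equiv p$, and $f=0$ otherwise.

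The main terms add up to $Q$. There are three kinds of errors.

- The derivative of $d\mu$ contributes $O(\kappa\mathcal E)$.
- The errors in (10) contribute at most $Cc\delta^2U^2+C\kappa\mathcal E$.
- The $O_{L^2}$ terms are paired with $mv_j$, $ma_j$, $cv_j$, $cX_j$ or $fX_j$. By Lemma 5, each of these has norm $O((m\mathcal E)^{1/2})$. Since $1\lesssim m\lesssim w$, their contribution is at most
$$C(m\mathcal E)^{1/2}\big(\Lambda U+w^{-2}\|\psi\|_r\big)\lesssim\Lambda\mathcal H.$$

Now apply (14) and add (9). $\square$

## 5. Proof of Theorem 1

Let
$$\mathcal N=\|\phi\|_\infty+m^{1/2}U+f^{1/2}\|\phi\|_0+\|\psi\|_r.$$

**Claim.** *There is $\eta>0$ with the following property. If $\varepsilon\le1$, $\mathcal N(\tau_0)\lesssim\varepsilon$ and $\mathcal N\le\eta$ on $[\tau_0,\tau_1]$, then $\mathcal N\le C\varepsilon$ there, with $C$ independent of $\tau_1$.*

For small $\varepsilon$, the Claim and the continuity method give $\mathcal N\le C\varepsilon$ throughout. If $T<\infty$, we apply Case A on $[0,T)$. If $T=\infty$, we apply Case A on $[0,\tau_0]$ and then the appropriate other case. Global existence and (2) follow from the local theory. So does (3), since $m=s^{n-2}$ in Case D.

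To prove the Claim, take $\eta$ small enough for Sections 3 and 4 to apply. Then $\mathcal H+\delta^2\lesssim\eta^2$.

**Step 1: $\mathcal H\lesssim\varepsilon^2$.** The function $\omega+\kappa+w^{-1}$ is integrable. It remains to treat the terms $\|v\|_r\|a\|_r\mathcal H$ and $c\delta^2U^2$ in (15).

In Case A, $c=0$, $\|v\|_r\|a\|_r\le1$, and the interval is bounded.

In Cases B and B′, the identities $b\ell=1$ and $c=\ell$ give
$$\mathcal G\gtrsim\|v\|_r\|a\|_r+cU^2.$$
Both terms are therefore at most $C\eta^2\mathcal G$. They are absorbed when $\eta$ is small.

In Cases C and D, $U^2\lesssim\mathcal E/m\lesssim1/m$. By (11) or (12), together with (14),
$$c\,\delta^2\lesssim\mathcal E.\tag{16}$$
Both terms are thus $O(\mathcal H/m)$, and $1/m$ is integrable.

In every case Gronwall's inequality gives $\mathcal H\lesssim\varepsilon^2$.

**Step 2: $\|\phi\|_\infty\lesssim\varepsilon$ outside Case D.** In Cases A, B and B′ we have $f\simeq1$, so $\|\phi\|_{r+1}\lesssim\varepsilon$. In Case C we have $\|\phi\|_\infty=\delta$, and the bound follows from (16) and $c\gtrsim1$.

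**Step 3: $\|\phi\|_\infty\lesssim\varepsilon$ in Case D.** Put $u=\varepsilon w^{-1/2}$. By Step 1 and (12), pointwise
$$|v|+|a|+|X|\lesssim u,\qquad|\psi|\lesssim\varepsilon.$$
The function $u$ need not be integrable, so we need a better bound for $o'$.

Let $\xi(\tau)$ be a parallel unit vector field along $o$. In normal coordinates $y$ at $o(\tau)$, define the vector field
$$K=\xi-\tfrac13R_o(\xi,y)y.$$
Here the sign convention is such that $G_y(\zeta,\zeta)=|\zeta|^2-\frac13G_o(R_o(\zeta,y)y,\zeta)+O(|y|^3)$. We claim that
$$K=\xi+O(|y|^2),\quad\nabla K=O(|y|),\quad\mathcal L_KG=O(|y|^2),\quad\partial_\tau K=O(|y||o'|),\tag{17}$$
where $\partial_\tau K$ is taken at a fixed point of $P$.

The first two bounds are immediate. For the third, the part of $(\mathcal L_KG)(\zeta,\zeta)$ linear in $y$ is
$$-\tfrac23G_o(R_o(\zeta,\xi)y,\zeta)-\tfrac23G_o(R_o(\xi,\zeta)y,\zeta)=0.$$
For the fourth, $K$ depends smoothly on $(o,\xi)$, so $\partial_\tau K$ has $C^1$ norm $O(|o'|)$. Differentiating $K(o)=\xi$ covariantly, and using $\nabla K(o)=0$, shows that $\partial_\tau K$ vanishes at $o$. This proves (17).

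Consider the current
$$j^\alpha=G\big(W\partial^\alpha\phi+J^\alpha X,\;K\circ\phi\big).$$
By (5),
$$
\begin{aligned}
\operatorname{div}_hj={}&G\big(J^\alpha(\nabla_\alpha X-\partial_\alpha\phi)+(\nabla^h_\alpha J^\alpha)X-W^{-1}S,\;K\big)\\
&+G\big(W\partial^\alpha\phi+J^\alpha X,\;\nabla_\alpha(K\circ\phi)\big).
\end{aligned}
$$
Clifford multiplication is symmetric, so the derivatives of $\psi$ in $\nabla^h_\alpha J^\alpha$ occur only through $\mathsf D\psi$. The Dirac equation therefore gives
$$|\nabla^h_\alpha J^\alpha|\lesssim\varepsilon^2u+\varepsilon^4/w.$$
By (13), the first line of the divergence is
$$O\big(\varepsilon^2|o'|+\varepsilon^2u^2+\varepsilon^4/w\big).$$
In the second line, $G(\partial^\alpha\phi,\nabla_{\partial_\alpha\phi}K)=\frac12(\mathcal L_KG)(\partial^\alpha\phi,\partial_\alpha\phi)$. By (17), that line is
$$O\big(wu^4+wu^2|o'|+\varepsilon^2u^3+\varepsilon^2u^2|o'|\big).$$
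Since $wu^2=\varepsilon^2$, we obtain $|\operatorname{div}_hj|\lesssim\varepsilon^2|o'|+\varepsilon^4/w$.

Let $\xi$ run through a parallel orthonormal frame, and let $I$ be the vector with components $I_\xi=-\int_\Sigma j^0dV_g$. The divergence theorem gives
$$|I'|\lesssim\varepsilon^2|o'|+\varepsilon^4/w.$$
On the other hand, $I_\xi=w\mu(\Sigma)\,G_o(\bar v,\xi)+O(wu^3+\varepsilon^2u)$. Hence $|I(\tau_0)|\lesssim\varepsilon$, and (12) gives
$$|o'|\lesssim\frac{|I|+\varepsilon}{w}+\kappa\varepsilon.$$
By (4), (V) and Gronwall's inequality, $|I|\lesssim\varepsilon$. Therefore
$$|o'|\lesssim\varepsilon(w^{-1}+\kappa).\tag{18}$$
The curve $o$ starts within $O(\varepsilon)$ of $p$ and has length $O(\varepsilon)$. As $\delta\lesssim u$, this proves the Claim.

Finally, in Case D, (18) shows that $\phi([\tau,\infty)\times\Sigma)$ has diameter at most
$$C\varepsilon\Big(w(\tau)^{-1/2}+\int_\tau^\infty(w^{-1}+\kappa)\Big).$$
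This bound is uniform in the data, so it passes to Sobolev data. It tends to zero, so $\phi$ converges uniformly to a constant map. $\square$

## 6. Proof of Theorem 2

Now $\int_0^Tw^{-1}d\tau=\infty$, by (4).

**Part 1.** Let $u$ solve the linear equation $\nabla^h_\alpha(W\partial^\alpha u)=0$, with $u=0$ and $u'=1$ at $\tau=0$. The quantity $A=w\int u'\,d\mu>0$ is conserved, so
$$\frac d{d\tau}\int u\,d\mu=\frac Aw+\int\chi u\,d\mu.$$
If $u$ were bounded, the last term would be integrable in $\tau$, and so would $1/w$. Hence $u$ is unbounded.

Let $\rho>0$ be smaller than the radius of a convex normal ball at $p$, and let $\xi\in T_pP$ be a unit vector. Then $\phi=\exp_p(\varepsilon u\xi)$, $\psi=0$ solves (5) as long as $\varepsilon|u|\le\rho$. Its data are $O(\varepsilon)$ in every Sobolev norm, and it reaches distance $\rho$ from $p$ in finite time.

**Part 2.** Since $\nabla R=0$ on $S^2$, the constant map $\phi\equiv p$ solves the map equation for every $\psi$. We seek $\psi$ depending only on $\tau$ and $x=x^1$.

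With respect to $\langle\cdot,\cdot\rangle_+$, Clifford multiplication by $e_0$ and by $e_0\cdot e_1$ are anticommuting Hermitian involutions. So $e_0$ exchanges the two eigenspaces of $e_0\cdot e_1$. Each has dimension $2^{\lfloor n/2\rfloor-1}\ge2$. Choose orthonormal constant spinors $\zeta_1,\zeta_2$ in the $+1$ eigenspace. In an orthonormal basis of $T_pS^2$, put
$$\psi^I=F\zeta_I+H\,e_0\cdot\zeta_I,\qquad I=1,2,$$
with complex functions $F,H$.

Then $\langle\psi^I,\psi^J\rangle=2\operatorname{Re}(\bar FH)\delta^{IJ}$. Hence $R(\psi,\psi)\psi=\pm2\operatorname{Re}(\bar FH)\psi$, where the sign is fixed by the curvature convention and is irrelevant below. With $c_0=\pm2c_3\ne0$, the Dirac equation reduces to the Gross–Neveu system
$$(\partial_\tau-\partial_x)F=\frac{ic_0}w\operatorname{Re}(\bar FH)H,\qquad(\partial_\tau+\partial_x)H=\frac{ic_0}w\operatorname{Re}(\bar FH)F.$$

The cubic terms vanish when one of $F,H$ is real and the other is imaginary. Invariant subspaces of this kind go back to Chadam and Glassey [CG]. We scale the two subspaces independently. For $\varepsilon_1,\varepsilon_2>0$, write
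$$F=\varepsilon_1z_1+i\varepsilon_2z_2,\qquad H=\varepsilon_2z_3+i\varepsilon_1z_4,$$
with real $z_l$. Put
$$B=z_1z_3+z_2z_4,\qquad\vartheta(\tau)=c_0\varepsilon_1\varepsilon_2\int_0^\tau w^{-1}.$$
The system becomes
$$
\begin{aligned}
(\partial_\tau-\partial_x)z_1&=-\vartheta'Bz_4,&(\partial_\tau-\partial_x)z_2&=\vartheta'Bz_3,\\
(\partial_\tau+\partial_x)z_3&=-\vartheta'Bz_2,&(\partial_\tau+\partial_x)z_4&=\vartheta'Bz_1.
\end{aligned}
$$

For $\nu\in\mathbb N$, take the data $z=(\cos\nu x,0,1,0)$. The corresponding free solution is $z^0=(\cos\nu(x+\tau),0,1,0)$. As long as $\max|z_l|\le2$, integration along characteristics gives
$$\max_l|z_l-z_l^0|\le16|\vartheta|.$$
Because (V) fails, there is a finite time $\tau_\nu$ at which $|\vartheta|=\vartheta_0:=10^{-3}$. By continuity, the bound above holds up to $\tau_\nu$. The system is semilinear and the solution is bounded, so it stays smooth on $[0,\tau_\nu]$.

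On the cube $\max|z_l|\le2$, the polynomial $Bz_3$ is $24$-Lipschitz for the maximum norm. Therefore $|Bz_3-\cos\nu(x+\tau)|\le384|\vartheta|$. Integrating the equation for $z_2$ gives
$$|z_2-\vartheta\cos\nu(x+\tau)|\le192\,\vartheta^2.$$
At time $\tau_\nu$, the $\nu$-th Fourier coefficient of $z_2$ thus has modulus at least $\vartheta_0/2-192\vartheta_0^2\ge\vartheta_0/4$. Consequently
$$\|\psi(\tau_\nu)\|_{H^\sigma}\gtrsim\|\operatorname{Im}F(\tau_\nu)\|_{H^\sigma}\gtrsim\varepsilon_2\nu^\sigma.$$

Choose $\varepsilon_1=e^{-\nu}$ and $\varepsilon_2=1/\log\nu$. The data $F=e^{-\nu}\cos\nu x$, $H=1/\log\nu$ tend to zero in $C^\infty$, while $\varepsilon_2\nu^\sigma\to\infty$ for every $\sigma>0$. $\square$

## References

[BK] V. Branding, K. Kröncke, *Global existence of Dirac-wave maps with curvature term on expanding spacetimes*, Calc. Var. Partial Differential Equations 57 (2018); arXiv:1709.06520.

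[CB1] Y. Choquet-Bruhat, *Global wave maps on Robertson–Walker spacetimes*, Nonlinear Dynam. 22 (2000).

[CB2] Y. Choquet-Bruhat, *Future complete U(1) symmetric Einsteinian spacetimes, the unpolarized case*, arXiv:gr-qc/0305060.

[CBM] Y. Choquet-Bruhat, V. Moncrief, *Future global in time Einsteinian spacetimes with U(1) isometry group*, Ann. Henri Poincaré 2 (2001).

[CFO] J. L. Costa, A. T. Franzen, J. Oliver, *Semilinear wave equations on accelerated expanding FLRW spacetimes*, arXiv:2201.05210.

[CG] J. Chadam, R. Glassey, *On certain global solutions of the Cauchy problem for the (classical) coupled Klein–Gordon–Dirac equations in one and three space dimensions*, Arch. Rational Mech. Anal. 54 (1974).

[CGT] J. Cheeger, M. Gromov, M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982).

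[COR] J. L. Costa, J. Oliver, F. Rossetti, *Global existence for a Fritz John equation in expanding FLRW spacetimes*, arXiv:2603.02307.

[GY] A. Galstian, K. Yagdjian, *The self-interacting Dirac fields in FLRW spacetime*, arXiv:2112.13945.

[H] E. Hebey, *Nonlinear Analysis on Manifolds: Sobolev Spaces and Inequalities*, Courant Lecture Notes 5, 1999.

[K] H. Karcher, *Riemannian center of mass and mollifier smoothing*, Comm. Pure Appl. Math. 30 (1977).

[R] H. Ringström, *On a wave map equation arising in general relativity*, Comm. Pure Appl. Math. 57 (2004); arXiv:gr-qc/0303062.

[T] M. E. Taylor, *Partial Differential Equations III: Nonlinear Equations*, Springer.
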